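\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Infinitely Many Universality Classes of Period Doubling in Coupled Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two symmetrically coupled one-dimensional maps with a maximum of even order
$z$ are considered at the accumulation point of period doubling. Three fixed
points were known for the reduced renormalization operator, which governs the
transverse stability of synchronous orbits. We determine the asymptotic
behavior of this operator for every analytic coupling. It depends only on the
transverse Lyapunov exponent and on the zeros of the transverse derivative on
the Feigenbaum attractor. When the exponent vanishes, the renormalizations
converge exponentially to an invariant set on which the operator is a
symmetric power of the binary shift. This yields all analytic fixed points and
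cycles, which are infinite in number, and all relevant coupling eigenvalues of
each fixed point. Infinitely many of the new classes occur for the usual
combination of linear and dissipative coupling. Kim's conjectured
zero-coupling spectrum is shown to be complete in its relevant part and
incomplete in its irrelevant part.
\end{abstract}

\maketitle

The one-dimensional (1D) map
\begin{equation}
f(x)=1-Ax^z,\qquad z=2,4,6,\dots,
\label{eq:1D}
\end{equation}
has a period-doubling cascade that ends at $A=A^*(z)$, and its scaling factors
depend only on $z$ \cite{Feigenbaum,Weele}. We set $A=A^*$ throughout and
couple two copies of the map:
\begin{equation}
T:\ \begin{cases}
x_{i+1}=f(x_i)+g(x_i,y_i),\\
y_{i+1}=f(y_i)+g(y_i,x_i),
\end{cases}
\qquad g(x,x)=0 .
\label{eq:T}
\end{equation}
The synchronous orbits $(x_i=y_i)$ are those of $f$. A small difference
$x_i-y_i$ is multiplied at each step by the transverse derivative
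\begin{equation}
H(x)=f'(x)-2G(x),\qquad G(x)=\partial_y g(x,y)|_{y=x}.
\end{equation}
Our only assumption on the coupling is that $G$ is real-analytic on $[-1,1]$.

The case $z=2$ was studied in Refs.~\cite{Kuznetsov,Kook,KimKook}. Kim and Kook
\cite{KimKook} introduced a reduced renormalization operator for the pair
$(f,G)$ and found three fixed points. In terms of $H$ they are ${f^*}'$, $0$
and $1$, where $f^*$ is the 1D fixed function. Kim \cite{Kim94} extended them
to all even $z$. At the zero-coupling fixed point ${f^*}'$ he found the
relevant coupling eigenvalues (CEs) $\alpha,\dots,\alpha^{z-1}$ and $2$, and he
conjectured a complete list of eigenvalues. Later work on period $p$-tuplings
gave the same three solutions, together with their negatives for odd $p$
\cite{Kim95}. To our knowledge, it has not been determined whether other fixed
points exist, or which couplings are attracted to each of the known ones.

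In this paper we answer both questions for all even $z$. We prove an asymptotic
formula valid for every analytic coupling (I), classify all fixed points and
cycles (II), find all their relevant CEs in the case of fixed points (III), and
exhibit the new classes in a standard coupled system (IV). Two ideas come from
earlier work. One is the description of the attractor by presentation
functions \cite{Presentation}. The other is to study a multiplicative
recurrence through the motion of its zeros, as was done over circle rotations
for Harper-type equations \cite{Orchid,Koch}. Scaling that depends on a binary
expansion is also known, through a different mechanism, in periodically driven
maps \cite{Driven}.

Squaring $T$ and rescaling both coordinates by $\alpha_n=1/f_n(1)$ gives the
recurrence equations
\begin{align}
f_{n+1}(x)&=\alpha_n f_n(f_n(x/\alpha_n)),\label{eq:Rf}\\
H_{n+1}(x)&=H_n(x/\alpha_n)\,H_n(f_n(x/\alpha_n)),\label{eq:RH}
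\end{align}
with $f_0=f$ and $H_0=H$. This is the reduced operator of
Refs.~\cite{KimKook,Kim94}, written in the variable $H_n=f_n'-2G_n$. The
synchronous orbit of period $2^n$ has the transverse multiplier
$\lambda_{2,n}=H_n(\hat x_n)$, where $\hat x_n$ is the positive fixed point of
$f_n$.

We take the following facts from the 1D theory \cite{Sullivan,McMullen,AL,MS}.
Each $f_n$ maps $[-1,1]$ into itself and has the form $E_n(x^z)$, with $E_n$
analytic, $E_n(0)=1$ and $E_n'<0$ on $[0,1]$. Moreover $\alpha_n<-1$ and
$1/|\alpha_n|<\hat x_n<f_n(1/\alpha_n)$. The $E_n$ converge exponentially fast,
uniformly on a complex neighborhood of $[0,1]$. The limit $f^*(x)=E^*(x^z)$ is
a fixed point of Eq.~(\ref{eq:Rf}) and has the same properties. The closure
$K_n$ of the critical orbit of $f_n$ is a Cantor set, on which $f_n$ is a
homeomorphism with a unique invariant probability measure $\mu_n$.

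Symbols such as $\alpha$, $\hat x$, $K$ and $\mu$, without a level index, belong
to $f^*$. Our arguments also apply with $f^*$ as the starting map, and we then
write Eq.~(\ref{eq:RH}) as $H_{n+1}={\cal R}H_n$. The constants $C$ and
$\theta<1$ may be increased from line to line, and $\theta$ never depends on the
coupling.

We first describe the attractor by two contractions. Let $J_n=[1/\alpha_n,1]$
and
\begin{equation}
\psi_{0,n}(y)=y/\alpha_n,\qquad
\psi_{1,n}(y)=(f_n|_{[0,1]})^{-1}(y/\alpha_n).
\end{equation}
Equation (\ref{eq:Rf}) gives
\begin{equation}
\psi_{0,n}(f_{n+1}(x))=f_n(f_n(x/\alpha_n)),\qquad
\psi_{1,n}(f_{n+1}(x))=f_n(x/\alpha_n).
\label{eq:semi}
\end{equation}
Both maps are analytic diffeomorphisms of $J_{n+1}$ into $J_n$. The first is
decreasing, with image to the left of $\hat x_n$. The second is increasing, with
image to the right of $\hat x_n$.

To see that the limit maps $\psi_0,\psi_1$ contract, differentiate the
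fixed-point equation:
${f^*}'(x)={f^*}'(x/\alpha){f^*}'(f^*(x/\alpha))$. Let $x_0\in(0,1)$ be the
zero of $f^*$, so that $f^*(x_0/\alpha)=x_0$. Taking $x\to0$ and $x=x_0$, we get
\begin{equation}
{f^*}'(1)=\alpha^{z-1},\qquad {f^*}'(x_0/\alpha)=1.
\label{eq:der}
\end{equation}
The $f_n$ inherit a negative Schwarzian derivative from $f$. Hence
$|{f^*}'|^{-1/2}$ is convex on $(0,1]$, and Eq.~(\ref{eq:der}) gives
$|{f^*}'|\ge1$ on $[x_0/|\alpha|,1]$. This interval contains $\psi_1(J)$, so
$|\psi_s'|\le1/|\alpha|$ on $J$ for $s=0,1$.

Fix $\kappa\in(1/|\alpha|,1)$ and let $D$ be the open $\epsilon$-neighborhood of
$J$ in the complex plane. Take $\epsilon$ so small that $(E^*)^{-1}$ and the
$\psi_s$ are holomorphic near $\overline D$, that the $E_n$ converge near
$(E^*)^{-1}(\overline D)$, and that for all $y,y'\in\overline D$
\begin{equation}
|\psi_s'(y)|<\kappa,\qquad
{\rm Re}\,\psi_0'(y)<0<{\rm Re}\,\psi_1'(y),\qquad
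{\rm Re}\,\psi_0(y)<{\rm Re}\,\psi_1(y').
\label{eq:D}
\end{equation}
Then $D$ is convex and $\psi_s(\overline D)\subset D$. For $n\ge n_0$ we have
$J_n\subset D$, the $\psi_{s,n}$ have the same properties, and
$\psi_{s,n}-\psi_s=O(\theta^n)$ near $\overline D$.

For a binary word $w=w_0\cdots w_{k-1}$ put
$\Psi_w=\psi_{w_0,0}\circ\cdots\circ\psi_{w_{k-1},k-1}$, and let $\psi_w$ be the
same composition of limit maps. The $2^k$ intervals $\Psi_w(J_k)$ cover $K_0$ and
are permuted cyclically by $f$. Every point of $K_0$ therefore has a unique
address $\omega_0\omega_1\cdots$, and likewise for $K_n$. We write
$\pi_n(\omega)$ for the point of $K_n$ with address $\omega$. The contraction
gives $\pi_n-\pi=O(\theta^n)$. The point $0$ has address $0^\infty$, and $\mu_n$
is the image of the fair-coin measure under $\pi_n$. Thus
\begin{equation}
L_nh\equiv h\circ\psi_{0,n}+h\circ\psi_{1,n}
\quad\text{satisfies}\quad
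\int L_nh\,d\mu_{n+1}=2\int h\,d\mu_n .
\label{eq:L}
\end{equation}

Two estimates will be needed. The first concerns derivatives. We have
$(L_nh)'=M_nh'$, where $M_nv=\sum_s\psi_{s,n}'\,v\circ\psi_{s,n}$. In the
supremum norm on $D$,
\begin{equation}
\|M^k\|\le\sum_{|w|=k}\|\psi_w'\|\le C\theta^k,\qquad
\|M_n-M\|\le C\theta^n .
\label{eq:M}
\end{equation}
Indeed, $\log|\psi_w'|$ is a sum of terms whose Lipschitz constants decrease
geometrically. The distortion of $\psi_w$ on $D$ is therefore bounded uniformly
in $w$. It follows that the gap between $\psi_{w0}(J)$ and $\psi_{w1}(J)$
occupies a definite fraction of $\psi_w(J)$, so the total length of the
intervals of level $k$ decays exponentially. It also follows that
$\|\psi_w'\|\le C|\psi_w(J)|$. This proves the first bound. The second follows
from Cauchy's estimate, because all the $\psi_{s,n}$ with $n\geq n_0$ map $D$
into a fixed convex compact subset of $D$.

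The second estimate concerns the potential
$\Gamma_n(q)=\int\log|q-y|\,d\mu_n(y)$. For some $\beta>0$ and all $q,q'$ in a
bounded part of the complex plane,
\begin{equation}
|\Gamma_n(q')-\Gamma(q)|\le C(|q-q'|+\theta^n)^\beta .
\label{eq:pot}
\end{equation}
To prove this, note that the derivatives $|\psi_{s,n}'|$ and the gaps between
the two images are bounded below by some $c\in(0,1)$. Points whose addresses
first differ at position $k$ are then at least $c^{k+1}$ apart. Hence a disk of
radius $t$ has $\mu_n$-measure at most $Ct^{2\beta}$, with $0<\beta\le1/2$.
Replacing $|q-y|$ by $\max(|q-y|,t)$ thus changes $\Gamma_n$ by
$O(t^{2\beta})$. The new integrand has Lipschitz constant $1/t$, and
$\pi_n-\pi=O(\theta^n)$. The choice $t=(|q-q'|+\theta^n)^{1/2}$ gives
Eq.~(\ref{eq:pot}).

The same argument shows that each $\Gamma_n$, and $\Gamma$ itself, is finite and
H\"older continuous. In particular, the transverse Lyapunov exponent
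\begin{equation}
\sigma=\int\log|H|\,d\mu_0
\end{equation}
is finite for every analytic $H\not\equiv0$.

Equation (\ref{eq:RH}) is awkward because $f_n(x/\alpha_n)$ has a critical
point. We therefore introduce the auxiliary recurrence
\begin{equation}
Q_0=H,\qquad Q_{n+1}=(Q_n\circ\psi_{0,n})\,(Q_n\circ\psi_{1,n}).
\label{eq:RQ}
\end{equation}
Put $\ell_n=(\alpha_0\cdots\alpha_{n-1})^{-1}$. By induction, using
Eq.~(\ref{eq:semi}), $H_n(x)$ is the product of the values $H(f^j(\ell_nx))$ over
$0\le j<2^n$, and $Q_n(f_n(x))$ is their product over $1\le j\le2^n$. Since
$f^{2^n}(\ell_nx)=\ell_nf_n(x)$, this gives the first of the relations
\begin{equation}
H_n(x)=Q_n(f_n(x))\,\frac{H(\ell_nx)}{H(\ell_nf_n(x))},\qquad
\int\log|Q_n|\,d\mu_n=2^n\sigma .
\label{eq:link}
\end{equation}
The second follows from Eq.~(\ref{eq:L}).

We now construct the universal functions. One step of Eq.~(\ref{eq:RQ}) with the
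limit maps turns a linear factor into another linear factor times a function
without zeros:
\begin{gather}
[\psi_s(q)-\psi_0(y)]\,[\psi_s(q)-\psi_1(y)]=(q-y)\,e^{v_s(q,y)},
\label{eq:step}\\
e^{v_s(q,y)}=\frac{\psi_s(q)-\psi_s(y)}{q-y}\,[\psi_s(q)-\psi_{1-s}(y)].
\nonumber
\end{gather}
By Eq.~(\ref{eq:D}) and the convexity of $D$, both factors in the last line have
negative real part if $s=0$, and both have positive real part if $s=1$. Hence
$v_s$ is holomorphic near $\overline D\times\overline D$ and real for real
arguments.

Let $u=(u_1,u_2,\dots)$ be a binary sequence, to be thought of as a past, and
let $q\in D$ be real. Set $q_0=q$ and $q_k=\psi_{u_k}(q_{k-1})$. Define
\begin{equation}
W_{u,q}(y)=(q-y)\,e^{h_{u,q}(y)},\qquad
h_{u,q}'=\sum_{k\ge1}M^{k-1}\,\partial_yv_{u_k}(q_{k-1},\cdot),
\label{eq:W}
\end{equation}
where the real constant in $h_{u,q}$ is fixed by $\int\log|W_{u,q}|\,d\mu=0$. The
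series converges by Eq.~(\ref{eq:M}). The $h_{u,q}$ and their derivatives are
uniformly bounded on $D$. They depend continuously on $u$, and H\"older
continuously on $q$, uniformly in $u$.

For a two-sided binary sequence $\omega$, let $W_\omega$ be the function with
$u_k=\omega_{-k}$ and $q=\pi(\omega_0\omega_1\cdots)$. Let $S$ be the shift,
$(S\omega)_k=\omega_{k+1}$. Equations (\ref{eq:step}) and (\ref{eq:W}) show that
$(W_\omega\circ\psi_0)(W_\omega\circ\psi_1)$ and $W_{S\omega}$ agree up to a
positive constant. The constant is $1$ by Eq.~(\ref{eq:L}). Finally, put
\begin{equation}
Y_\omega(x)=W_\omega(f^*(x)),\qquad Z(x)=\frac{x}{f^*(x)}\,Y_{0^\infty}(x).
\end{equation}
The function $Z$ is $-x$ times an exponential, because $\pi(0^\infty)=0$.
Equation (\ref{eq:semi}) and the identity ${\cal R}(x/f^*)=x/f^*$ give
\begin{equation}
{\cal R}Y_\omega=Y_{S\omega},\qquad {\cal R}Z=Z .
\label{eq:shift}
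\end{equation}
These functions are holomorphic and bounded on the neighborhood
$\Omega=\{x:x^z\in(E^*)^{-1}(D')\}$ of $[-1,1]$, where $D'$ is the
$\epsilon/2$-neighborhood of $J$. They describe every coupling.

\medskip
\textbf{I.} \emph{Let $H\not\equiv0$ vanish to order $a\ge0$ at $x=0$, and let
$p_1,\dots,p_d$ be its other zeros on $K_0$, repeated according to multiplicity.
Extend the address of each $p_i$ arbitrarily to a two-sided sequence
$\omega^i$. Then, for large $n$ and uniformly on $\Omega$,}
\begin{equation}
e^{-2^n\sigma}H_n=Z^a\prod_{i=1}^dY_{S^n\omega^i}+O(\theta^n).
\label{eq:main}
\end{equation}

We derive this from a uniform estimate for $Q_n$. Let $H=U\prod_i(p_i-x)$, where
$U$ has no zero on $K_0$. Suppose that $p_i=\Psi_{w^i}(q_i)$, with words $w^i$
of length $n$ and points $q_i\in J_n$. Let $u^i$ be any past that begins with
$w^i$ read backward. We claim that, for large $n$ and on $D$,
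\begin{equation}
Q_n=e^{2^n\sigma}\prod_iW_{u^i,q_i}\,[1+O(\theta^n)].
\label{eq:Qn}
\end{equation}
The constants do not depend on the $p_i$ or the $w^i$. They are also uniform in
$U$ if $|U|$ is bounded above and below on a fixed complex neighborhood of
$K_0$. Both sides are multiplicative in $H$, so it suffices to treat $H=p-x$ and
$H=U$.

Let $H=p-x$ with $p=\Psi_w(q)$. Put $q^{(n)}=q$ and
$q^{(k)}=\psi_{w_k,k}(q^{(k+1)})$. For real arguments Eq.~(\ref{eq:step}) holds at
every level $k$, with a real-analytic function $v_{s,k}$. Hence
$Q_k=(q^{(k)}-y)e^{h_k}$ on $J_k$, where
\begin{equation}
h_0=0,\qquad h_{k+1}=L_kh_k+v_{w_k,k}(q^{(k+1)},\cdot).
\end{equation}
The function $h_{n_0}$ is holomorphic and bounded on some complex neighborhood
of $J_{n_0}$, uniformly in $p$ and $w$. Long compositions of the later
$\psi_{s,k}$ map $\overline D$ into this neighborhood. So, for some fixed $m$,
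$h_m'$ is holomorphic and uniformly bounded on $D$.

Now follow the same word with the limit maps: $\tilde q^{(n)}=q$ and
$\tilde q^{(k)}=\psi_{w_k}(\tilde q^{(k+1)})$. Each step contracts the difference
from $q^{(k)}$ by $\kappa$ and adds an error $O(\theta^k)$. Therefore
$\tilde q^{(k)}-q^{(k)}=O(\theta^k)$ for $m\le k\le n$. Let $\tilde h_k$ be the
exponent in Eq.~(\ref{eq:W}) for the zero $\tilde q^{(k)}$ and the past
$(u_{n-k+1},u_{n-k+2},\dots)$. Then
$\tilde h_{k+1}'=M\tilde h_k'+\partial_yv_{w_k}(\tilde q^{(k+1)},\cdot)$, and
subtraction gives
\begin{equation}
h_{k+1}'-\tilde h_{k+1}'=M_k(h_k'-\tilde h_k')+O(\theta^k).
\end{equation}
By Eq.~(\ref{eq:M}) there is a $j$ with $\|M_{k+j-1}\cdots M_k\|<1/2$ for all
large $k$. Consequently $h_n'-\tilde h_n'=O(\theta^n)$, and $h_n-\tilde h_n$ is
constant up to $O(\theta^n)$. To find the constant, compare
\begin{equation}
\Gamma_n(q)+\int h_n\,d\mu_n=2^n\sigma,\qquad
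\Gamma(q)+\int\tilde h_n\,d\mu=0 .
\end{equation}
By Eq.~(\ref{eq:pot}) and $\pi_n-\pi=O(\theta^n)$, the constant is
$2^n\sigma+O(\theta^n)$, as claimed.

Next let $H=U$. For some $m$, all $\Psi_w$ with $|w|=m$ map a neighborhood of
$\overline D$ into a neighborhood of $K_0$ on which $U\ne0$. Then
$Q_m=\pm e^{h_m}$ with $h_m$ real on the real axis. The sign disappears after one
more step, and $h_{k+1}=L_kh_k$. The preceding argument with $\tilde h_k=0$ gives
$h_n=2^n\sigma+O(\theta^n)$. This proves Eq.~(\ref{eq:Qn}).

To obtain Eq.~(\ref{eq:main}), apply Eq.~(\ref{eq:Qn}) with
$q_i=\pi_n(\omega^i_n\omega^i_{n+1}\cdots)$. For the $a$ zeros at the origin, take
$q=0$ and the past $0^\infty$. The quotient in Eq.~(\ref{eq:link}) equals
$[x/f_n(x)]^a[1+O(\ell_n)]$. Its denominator cancels against the $a$ factors
$W_{0^\infty}(f_n(x))$. Replacing $f_n$ by $f^*$ and $\pi_n$ by $\pi$ then costs
$O(\theta^n)$, which completes the proof of I.

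We turn to the fixed points. The product in Eq.~(\ref{eq:main}) ranges over a
compact set of nonzero functions. Hence $H_n\to0$ if $\sigma<0$, and $H_n$ is
unbounded if $\sigma>0$. In particular, every nonzero periodic point of
${\cal R}$ has $\sigma=0$. The fixed points ${f^*}'$ and $Y_{1^\infty}$ vanish on
$K$ only at the origin, to orders $z-1$ and $z$. Applying I to them, we find
\begin{equation}
{f^*}'=Z^{z-1},\qquad Y_{1^\infty}=Z^z .
\label{eq:Z}
\end{equation}
The second relation lets us reduce the exponent $a$ modulo $z$. We therefore
define
\begin{equation}
{\cal A}_{a,d}=\{Z^aY_{\omega^1}\cdots Y_{\omega^d}\},\qquad
0\le a<z,\quad d\ge0,
\end{equation}
where the $\omega^i$ run over all two-sided sequences. By I, every coupling with
$\sigma=0$ approaches one of these sets exponentially fast.

\medskip
\textbf{II.} \emph{The sets ${\cal A}_{a,d}$ are compact, disjoint and
invariant. On ${\cal A}_{a,d}$ the operator ${\cal R}$ is topologically conjugate
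to the shift on unordered $d$-tuples of two-sided binary sequences, and has
entropy $d\log2$. Every real-analytic solution $H\not\equiv0$ of ${\cal R}^rH=H$
lies in one of these sets, and each set contains exactly $2^{rd}$ solutions.}
\medskip

The main point is that the function determines the sequences. Suppose that two
products of the above form are equal. The order of vanishing at $x=0$, modulo
$z$, shows that they have the same $a$. Thus
$\prod_iW_{\omega^i}=\prod_iW_{\eta^i}$ on $J$. Comparing zeros, we see that the
two tuples have the same size and the same futures. To recover the pasts,
consider the meromorphic function
\begin{equation}
X=\prod_iW_{S^{-1}\omega^i}\Big/\prod_iW_{S^{-1}\eta^i}.
\end{equation}
It satisfies $X(\psi_0(y))X(\psi_1(y))=1$. Since $\psi_0=f^*\circ\psi_1$, this
says that $X(x)X(f^*(x))=1$ on $\psi_1(J)$, and hence on all of $J$ by analytic
continuation. So $X$ is invariant under $f^*\circ f^*$.

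The orbit of $0$ under $f^*\circ f^*$ contains the points $\alpha^{-k}$,
$k\ge1$, which accumulate at $0$. Therefore $X$ is a constant, equal to $\pm1$.
Its numerator and denominator then have the same zeros, so $X>0$ by
Eq.~(\ref{eq:W}), and $X=1$. By induction, the two tuples agree from position
$-k$ onward, up to a permutation, for every $k$. Some permutation works for
infinitely many $k$, so the unordered tuples coincide.

The parametrization is thus a continuous bijection from a compact space, and it
is a conjugacy by Eq.~(\ref{eq:shift}). The entropy equals that of $d$ copies of
the shift, because forgetting the order is a finite-to-one map.

If ${\cal R}^rH=H$ and $H\not\equiv0$, then I shows that $H$ has distance zero from
some ${\cal A}_{a,d}$, so $H$ belongs to it. The solutions correspond to the
$S^r$-invariant tuples, that is, to unions of cycles $\gamma$ of $S^r$ with
multiplicities. Their generating function is the zeta function of the full shift
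on $2^r$ symbols, $\prod_\gamma(1-t^{|\gamma|})^{-1}=(1-2^rt)^{-1}$. This proves
II.

For $r=1$, the nonzero fixed points are exactly the finite products
\begin{equation}
H^*=Z^b\prod_{\gamma\ne1^\infty}\ \prod_{\omega\in\gamma}Y_\omega^{\,m_\gamma},
\label{eq:FP}
\end{equation}
where $\gamma$ runs over the cycles of $S$, and $b$ and the $m_\gamma$ are
nonnegative integers. Each comes from a fixed map of the full doubling
transformation. Indeed, the choice
\begin{equation}
f^*(x)+g(x,y)=f^*\Big(\frac{x+y}2\Big)+\frac{x-y}2\,H\Big(\frac{x+y}2\Big)
\end{equation}
acts on $x_\pm=(x\pm y)/2$ as $(x_+,x_-)\mapsto(f^*(x_+),H(x_+)x_-)$. Squaring and
rescaling this map replaces $H$ by ${\cal R}H$.

Results I and II also give the exact basins of the three known fixed points. For
$H\not\equiv0$, the limit is $0$ if and only if $\sigma<0$. It is $1$ if and only
if $\sigma=0$ and $H$ has no zero on $K_0$. It is ${f^*}'$ if and only if
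$\sigma=0$ and the only zero on $K_0$ is one of order $z-1$ at the origin.

We next linearize ${\cal R}$ at a fixed point (\ref{eq:FP}). With
$\phi_0(x)=x/\alpha$ and $\phi_1(x)=f^*(x/\alpha)$, a coupling perturbation
$\Phi$ is transformed by
\begin{equation}
{\cal L}\Phi=(H^*\circ\phi_1)(\Phi\circ\phi_0)+(H^*\circ\phi_0)(\Phi\circ\phi_1).
\end{equation}
The CEs are the eigenvalues of ${\cal L}$. Equation (\ref{eq:semi}), continued
analytically, gives $\phi_{1-s}(x)^z=(E^*)^{-1}(\psi_s(f^*(x)))$. Hence
$\phi_s(\overline\Omega)\subset\Omega$, and ${\cal L}$ is compact on the space
${\cal B}$ of bounded holomorphic functions on $\Omega$. Long compositions of
the $\phi_s$ map $\Omega$ into any given neighborhood of $K$. Therefore every
eigenfunction that is analytic on $[-1,1]$ and has a nonzero eigenvalue belongs
to ${\cal B}$.

For a cycle $\gamma$ with repeated word $w$, let $1/\Lambda_\gamma$ be the
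derivative of $\psi_w$ at its fixed point. Note that
$|\Lambda_\gamma|\ge|\alpha|^{|\gamma|}$.

\medskip
\textbf{III.} \emph{At the fixed point (\ref{eq:FP}), the CEs of modulus at least
one, counted with algebraic multiplicity, are exactly}
\begin{equation}
2;\qquad \alpha,\dots,\alpha^b;\qquad
\text{all roots of }\ \nu^{|\gamma|}=\Lambda_\gamma^{\,k},\quad1\le k\le m_\gamma .
\label{eq:CE}
\end{equation}
\emph{None is marginal. Their number exceeds by one the number of zeros of $H^*$
on $K$.}
\medskip

To see this, write $\Phi=H^*\chi$. Then ${\cal L}$ acts on the meromorphic
function $\chi$ as ${\cal L}_0\chi=\chi\circ\phi_0+\chi\circ\phi_1$. Let
${\cal B}_0$ be the closed subspace on which $\chi$ has no pole on $K$. It is
invariant, because $\phi_s(K)\subset K$. The additive form of
Eq.~(\ref{eq:link}), together with Eqs.~(\ref{eq:L}) and (\ref{eq:M}), gives on
this subspace
\begin{equation}
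{\cal L}_0^k\chi(x)=(L^k\chi)(f^*(x))+\chi(x/\alpha^k)-\chi(f^*(x)/\alpha^k)
=2^k\!\int\chi\,d\mu+O(\theta^k).
\end{equation}
So ${\cal B}_0$ contributes the simple eigenvalue $2$, with eigenfunction $H^*$,
and all its other eigenvalues have modulus less than one.

The quotient ${\cal B}/{\cal B}_0$ is the finite-dimensional space of principal
parts of $\chi$ at the zeros of $H^*$ on $K$. For a one-sided sequence $\omega$,
let $x_\omega\in K$ be defined by $f^*(x_\omega)=\pi(\omega)$. The zeros are the
points $x_\omega$ with $\omega\in\gamma$, of order $m_\gamma$, and
$x_{1^\infty}=0$, of order $b$. By Eq.~(\ref{eq:semi}) we have
$\phi_{1-s}(x_\omega)=x_{s\omega}$. If $\omega$ is periodic, exactly one of
$0\omega$ and $1\omega$ is periodic. Hence only one term of ${\cal L}_0$
contributes to each principal part, and the quotient splits into one cyclic
block for each cycle.

At the origin the block is composition with $x/\alpha$. On
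$x^{-1},\dots,x^{-b}$ it has the eigenvalues $\alpha,\dots,\alpha^b$. For
$\gamma\ne1^\infty$, one turn around the cycle is composition with a local map
that $f^*$ conjugates to $\psi_w$. This operation is triangular with respect to
the order of the pole, with diagonal entries
$\Lambda_\gamma,\dots,\Lambda_\gamma^{m_\gamma}$. The eigenvalues of the cyclic
block are all the $|\gamma|$th roots of these numbers. This proves III.

Examples are listed in Table~\ref{table1}. The new CEs are not confined to powers
of $\alpha$. Since $\psi_1'(1)=\alpha^{-z}$, bounded distortion shows that the
word $0^j1^k$ has $|\Lambda_\gamma|$ within a constant factor of
$|\alpha|^{j+zk}$. The moduli of the CEs therefore accumulate at every point of
the interval $[\,|\alpha|,|\alpha|^z\,]$.

In the zero-coupling case $H^*={f^*}'=Z^{z-1}$, result III proves that the $z$
relevant CEs found in Ref.~\cite{Kim94} are all the relevant ones. It was
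conjectured there that they form a complete spectrum together with the
coordinate-change eigenvalues $\alpha^{-n}$, $n\ge1$, each with one listed
eigenfunction. This can be tested by the trace formula \cite{Trace}. Consider an
operator $\Phi\mapsto\sum_s\rho_s\,\Phi\circ\phi_s$ with bounded holomorphic
weights $\rho_s$, where the $\phi_s$ map a bounded domain into a compact subset
of itself. Its eigenvalues, counted with algebraic multiplicity, are absolutely
summable, and their sum is $\sum_s\rho_s(\xi_s)/[1-\phi_s'(\xi_s)]$, where
$\xi_s$ is the fixed point of $\phi_s$.

Here the fixed points are $0$ and $x_0$. By Eq.~(\ref{eq:der}) the weights there
are $\alpha^{z-1}$ and $1$, and both derivatives equal $1/\alpha$. Thus
\begin{equation}
{\rm tr}\,{\cal L}=\frac{\alpha^{z-1}+1}{1-1/\alpha}
=\Big(2+\sum_{k=1}^{z-1}\alpha^k+\sum_{n\ge1}\alpha^{-n}\Big)+\frac1{\alpha-1}.
\end{equation}
The last term is nonzero, so the conjectured list is incomplete for every even
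$z$. There are further irrelevant eigenvalues, or higher multiplicities of the
listed ones, and they add up to $1/(\alpha-1)$.

Finally, we show that the new classes arise for the standard mixture of linear
and dissipative coupling \cite{Kuznetsov,KimKook},
\begin{equation}
g(x,y)=c_1(y-x)+c_2[f(y)-f(x)].
\label{eq:ex}
\end{equation}
For $c_2\ne1/2$ we have $H=c\,(p^{z-1}-x^{z-1})$, where $c=(1-2c_2)zA^*$ and the
real number $p$ is defined by $cp^{z-1}=-2c_1$. The only real zero of $H$ is $p$,
and it is simple if $p\ne0$. Also,
\begin{equation}
\sigma=\log|c|+\sum_{j=0}^{z-2}\Gamma_0\big(p\,e^{2\pi ij/(z-1)}\big).
\end{equation}
Since $\Gamma_0$ is continuous, $(p,\sigma)$ are global continuous coordinates on
each half-plane $c_2<1/2$ and $c_2>1/2$. In each of them the boundary of
transverse stability, $\sigma=0$, is a curve parametrized by $p$.

\medskip
\textbf{IV.} \emph{On this curve $H_n\to1$ if $p\notin K_0$, and
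$H_n\to{f^*}'$ if $p=0$. If $p\in K_0\setminus\{0\}$ has address $\omega$, then}
\begin{equation}
H_n=Y_{S^n\omega}+O(\theta^n),\qquad
\lambda_{2,n}=W_{S^n\omega}(\hat x)+O(\theta^n).
\label{eq:mult}
\end{equation}
\emph{Suppose that $p_c\in K_0\setminus\{0\}$ has an address that repeats the word
$w$ of a cycle $\gamma$ from position $n_1$ on. Put $n=n_1+k|\gamma|$. There is a
constant $C_0\ne0$ such that, as $k\to\infty$,}
\begin{equation}
\lambda_{2,n}\big(p=p_c+C_0\,\xi\,\Lambda_\gamma^{-k},\ \sigma=2^{-n}\tau\big)
\longrightarrow e^\tau\,W_{u,\zeta^{-1}(\xi)}(\hat x)
\label{eq:scal}
\end{equation}
\emph{for all real $\tau$ and all $\xi$ in the interior of $\zeta(J)$. Here $u$
repeats $w$ read backward, and
$\zeta(q)=\lim_k\Lambda_\gamma^k[\psi_w^k(q)-\pi(w^\infty)]$ is the linearizing
coordinate of $\psi_w$.}
\medskip

The first two sentences are special cases of I. For Eq.~(\ref{eq:scal}), let
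$\omega$ be the address of $p_c$ and put $\Psi=\Psi_{\omega_0\cdots\omega_{n-1}}$.
For $p=\Psi(q)$ with $q\in J_n$, the point $p$ is close to $p_c\ne0$.
Equations (\ref{eq:link}) and (\ref{eq:Qn}) then hold uniformly and give
$\lambda_{2,n}=e^\tau W_{u,q}(\hat x)+o(1)$. It remains to express $q$ in terms of
$p$.

Write $\Psi'(q)=\prod_{j<n}\psi_{\omega_j,j}'(q^{(j+1)})$, and divide each factor
with $j\ge n_1$ by the derivative of $\psi_{\omega_j}$ at the corresponding point
of the cycle. The logarithm of the $j$th ratio is $O(\theta^j+\theta^{n-j})$. The
factors with $j<n/2$ therefore converge to a nonzero constant $C_0$, independent
of $q$. In the other factors, $\psi_{s,j}$ may be replaced by $\psi_s$ with a
total error $O(\theta^{n/2})$, and their product converges to $\zeta'(q)>0$. Thus
$\Lambda_\gamma^k\Psi'\to C_0\zeta'$ uniformly. Integration gives
$\Lambda_\gamma^k[\Psi(q)-p_c]\to C_0\zeta(q)$, which proves IV.

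The stability boundary thus contains a Cantor set of critical points, of which
the zero-coupling point is one. Every cycle of the binary shift is realized on a
dense subset of this Cantor set, with the two parameter scaling factors
$\Lambda_\gamma$ and $2^{|\gamma|}$. For $\mu_0$-almost every $p$ the address
contains every finite word, so the renormalizations accumulate on the whole
horseshoe ${\cal A}_{0,1}$.

This behavior is visible in the multipliers. The point $\hat x$ lies in the gap
between $\psi_0(J)$ and $\psi_1(J)$. By Eqs.~(\ref{eq:W}) and (\ref{eq:mult}), the
$\lambda_{2,n}$ stay bounded away from zero and infinity. For large $n$ they are
negative when $\omega_n=0$ and positive when $\omega_n=1$. Every sequence of
signs therefore occurs, from some level on, for a critical coupling of the form
(\ref{eq:ex}).

Like those of Refs.~\cite{KimKook,Kim94}, these results concern the reduced
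operator, that is, the synchronous orbits and their linear transverse stability.
We make no claim about the convergence of the terms of $T$ that are nonlinear in
$x-y$.

\begin{table}[h]
\caption{Some fixed points and all their relevant CEs. The first three rows are
the fixed points of Refs.~\cite{KimKook,Kim94}. By Eq.~(\ref{eq:Z}), $Z$ is the
real $(z-1)$th root of ${f^*}'$. The multiplier $\Lambda_{01}$ is negative
because $\psi_0$ is decreasing and $\psi_1$ is increasing.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$H^*={f^*}'-2G^*$ & Number of zeros on $K$ & Relevant CEs\\
\hline
$0$ & --- & none\\
$1$ & $0$ & $2$\\
${f^*}'$ & $z-1$ & $2,\ \alpha,\dots,\alpha^{z-1}$\\
$Z^b$ & $b$ & $2,\ \alpha,\dots,\alpha^b$\\
$Zf^*/x$ & $1$ & $2,\ \alpha$\\
$Y_{(01)^\infty}Y_{(10)^\infty}$ & $2$ & $2,\ \pm i|\Lambda_{01}|^{1/2}$
\end{tabular}
\end{ruledtabular}
\label{table1}
\end{table}

\end{document}
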